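# Diffusion approximation for first integrals of multifrequency systems with large resonance sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study integrable systems perturbed by a fast oscillating noise. Freidlin and Wentzell proved that the actions converge to the averaged diffusion if the resonances lie on smooth surfaces and the noise in the actions is uniformly non-degenerate. We require non-degeneracy only on average along resonant trajectories, and find a necessary and sufficient condition for this convergence from every initial point. The resonance set may have positive measure: a resonance can matter only where it carries a nonzero function of the Sobolev class $W^{1,2}$. For initial distributions with a density, we prove that the actions converge without any condition on the resonances or on non-degeneracy, and we identify the limit.

**Key words**: averaging principle, resonances, degenerate noise, Fisher information.

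**AMS subject classification**: 37J40, 60F17, 34C29.

## 0. Introduction.

Let $X^\varepsilon(t)=(H^\varepsilon(t),\Phi^\varepsilon(t))$ be the solution in $M=\mathbb R^n\times\mathbb T^p$ of the equation
$$
\dot X^\varepsilon(t)=\varepsilon^{-1}b\bigl(X^\varepsilon(t),w(t/\varepsilon^2)\bigr),\tag{0.1}
$$
where $w(t)$ is a Wiener process on $\mathbb T^m$ and $\mathbb T=\mathbb R/\mathbb Z$. We write $x=(h,\varphi)$ and suppose that
$$
\int_{\mathbb T^m}b(h,\varphi,w)\,dw=(0,\omega(h)).\tag{0.2}
$$
Thus (0.1) is a perturbation of the integrable system $\dot h=0$, $\dot\varphi=\omega(h)$, observed on the time scale on which the actions $h$ change.

Averaging first over $w$ and then over $\varphi$ produces a diffusion in $\mathbb R^n$, the natural candidate for the limit of $H^\varepsilon$. The second averaging is in doubt on the sets
$$
N_k=\{h:\ k\cdot\omega(h)=0\},\qquad k\in\mathbb Z^p\setminus\{0\},
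$$
where the unperturbed motion is not ergodic on its torus. Their union $\mathcal N$ is the *resonance set*.

For one frequency, the problem was treated in [6] and, for Hamiltonians with saddle points, in [18]. For several frequencies, Freidlin and Wentzell [11, Theorem 1.1] proved convergence to the averaged diffusion under two conditions. Their Condition $\star$ says, roughly, that each $N_k$ is locally a finite union of smooth surfaces of positive codimension. Their Condition $\star\star$ says that the diffusion matrix of the actions is uniformly positive definite *before* it is averaged over $\varphi$. They suggest that the natural assumption on resonances would be that $\mathcal N$ has Lebesgue measure zero. For white-noise perturbations, convergence is known under this assumption, which goes back to Anosov [2], together with the analogue of $\star\star$; see [10] and [13].

We show that measure zero is not the dividing line. Each $N_k$ has a *core*, the part on which a function of $W^{1,2}(\mathbb R^n)$ vanishing outside $N_k$ can be nonzero. Under a condition much weaker than $\star\star$, convergence to the averaged diffusion from every initial point holds if and only if the $k$-th harmonics of the coefficients vanish on the core of $N_k$ for each $k$ (Theorem 1.1). For one action, or for uncoupled oscillators, it is therefore enough that the non-resonant tori be dense, however small their measure. If the initial point has a density, then $H^\varepsilon$ always has a limit (Theorem 1.2).

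The idea that only first integrals of class $W^{1,2}$ survive a large incompressible drift comes from the $L^2$ theory of non-degenerate diffusions; see [4], [7], [3], [9], [17]. Theorem 1.2 adapts this idea to (0.1). Such arguments do not reach an individual initial point in our problem, since the distribution of $X^\varepsilon(t)$ may be singular for all $t$. The main new step is a bound on a Fisher information of the occupation measure that is uniform in $\varepsilon$ and in the initial point (Lemma 2.4). In proving it we use perturbed test functions, as in [14] and [11], and the device of testing a Kolmogorov equation with the logarithm of its mollified solution, as in [5].

## 1. Elimination of the noise. Statement of the results.

Throughout the paper, $b$ and its $x$-derivatives of orders 1 and 2 are bounded and continuous on $\widehat M=M\times\mathbb T^m$, and Hölder continuous in $w$ uniformly in $x$. (In [11] three derivatives are required.) We assume (0.2) and put
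$$
\alpha=b-(0,\omega),\qquad T=\omega(h)\cdot\nabla_\varphi .
$$
The symbols $\nabla$ and $\operatorname{div}$ without a subscript refer to $x$, and $A:B=\sum A_{ij}B_{ij}$. We take $0<\varepsilon\le1$. Constants $C$ depend neither on $\varepsilon$ nor on the initial point. Convergence in distribution refers to the space $C([0,\infty),\mathbb R^n)$.

The process $Z^\varepsilon(t)=(X^\varepsilon(t),w(t/\varepsilon^2))$ is Markov, with generator
$$
\mathcal L_\varepsilon=\tfrac12\varepsilon^{-2}\Delta_w+\varepsilon^{-1}b\cdot\nabla .
$$
We write $\mathrm E_z$ for the expectation when $Z^\varepsilon(0)=z$.

We use the following consequence of the Schauder estimates. Suppose that $g(x,w)$ has zero mean in $w$, and that $g$ and its $x$-derivatives up to order $r$ have the regularity just described. Then $\frac12\Delta_wU=-g$ has a unique solution with zero mean in $w$, and its derivatives of order at most $r$ in $x$ and at most 2 in $w$ are bounded and continuous.

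Let $\chi$ be this solution for $g=\alpha$, and put $\sigma_l=\partial\chi/\partial w_l$. Define
$$
\tilde Lf=\int_{\mathbb T^m}b\cdot\nabla(\chi\cdot\nabla f)\,dw
=\frac12\sum_{l=1}^m\int_{\mathbb T^m}\sigma_l\cdot\nabla(\sigma_l\cdot\nabla f)\,dw.\tag{1.1}
$$
The second expression follows from $\int\chi\,dw=0$ and an integration by parts in $w$. On functions of $h$ alone, $\tilde L=\frac12\tilde A:\nabla_h^2+\tilde B\cdot\nabla_h$, where
$$
\tilde A_{ij}=\int_{\mathbb T^m}\nabla_w\chi_i\cdot\nabla_w\chi_j\,dw,\qquad
\tilde B_i=\int_{\mathbb T^m}b\cdot\nabla\chi_i\,dw,\qquad i,j\le n.
$$
Write $e_k=e^{2\pi ik\cdot\varphi}$ and $g^{(k)}(h)=\int g\,e_{-k}\,d\varphi$. The averaged operator of [11] is
$$
L=\tfrac12\tilde A^{(0)}:\nabla_h^2+\tilde B^{(0)}\cdot\nabla_h .\tag{1.2}
$$
Its drift is bounded and Lipschitz. Its matrix is non-negative and belongs to $C_b^2$, so it has a Lipschitz square root. Hence the martingale problem for $L$ on $C_c^\infty(\mathbb R^n)$ is well posed [16, Theorems 5.2.3 and 6.3.4]. We call its solution the *averaged diffusion*.

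**Lemma 1.1.** *There are linear operators $Q_\varepsilon$, $Q'$ such that, for $f\in C_c^3(M)$,*
$$
(f+\varepsilon Q_\varepsilon f)(Z^\varepsilon(t))-\int_0^t(\varepsilon^{-1}Tf+\tilde Lf+\varepsilon Q'f)(Z^\varepsilon(s))\,ds
$$
*is a martingale, and $|Q_\varepsilon f|+|Q'f|\le C\sum_{j=1}^3|\nabla^jf|$ pointwise.*

**Proof.** Put $f_1=\chi\cdot\nabla f$, and solve $\frac12\Delta_wf_2=\tilde Lf-b\cdot\nabla f_1$ with zero mean in $w$. Then $f_2$ is a linear combination of the first and second derivatives of $f$, whose coefficients have the above regularity with $r=1$. We have
$$
\mathcal L_\varepsilon(f+\varepsilon f_1+\varepsilon^2f_2)=\varepsilon^{-1}Tf+\tilde Lf+\varepsilon\,b\cdot\nabla f_2 .
$$
The Itô formula gives the assertion with $Q_\varepsilon f=f_1+\varepsilon f_2$ and $Q'f=b\cdot\nabla f_2$. ∎

For $f\in C_c^\infty(\mathbb R^n)$ put $g_f=\tilde Lf-Lf$. This is a continuous function on $M$ with compact support and zero mean in $\varphi$.

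**Lemma 1.2.** *Let the distribution of $Z^\varepsilon(0)$ be independent of $\varepsilon$. Then the distributions of $H^\varepsilon$ are tight along every sequence $\varepsilon\to0$. Suppose also that*
$$
\mathrm E\,\Bigl|\mathrm E_{Z^\varepsilon(s)}\int_0^\infty\psi(t)\,g_f(X^\varepsilon(t))\,dt\Bigr|\to0\qquad(\varepsilon\to0)\tag{1.3}
$$
*for all $s>0$, all $f\in C_c^\infty(\mathbb R^n)$, and all $\psi$ in a set whose linear span is dense in $L^1(0,\infty)$. Then $H^\varepsilon$ converges in distribution to the averaged diffusion.*

**Proof.** Let $\chi_h=(\chi_1,\dots,\chi_n)$. The process $H^\varepsilon+\varepsilon\chi_h(Z^\varepsilon)$ is an Itô process with uniformly bounded coefficients, so it satisfies Kolmogorov's tightness criterion. It differs from $H^\varepsilon$ by at most $C\varepsilon$, and tightness follows.

Since $g_f$ is bounded, (1.3) extends to all $\psi\in L^1$, in particular to the indicator of $[0,t-s]$. As $Tf=0$, Lemma 1.1 and the Markov property give
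$$
\mathrm E\,\Psi\cdot\Bigl[f(H^\varepsilon(t))-f(H^\varepsilon(s))-\int_s^tLf(H^\varepsilon(r))\,dr\Bigr]\to0
$$
for $0<s<t$ and every bounded continuous functional $\Psi$ of $H^\varepsilon|_{[0,s]}$. Thus every limit point solves the martingale problem for $L$; the case $s=0$ follows by continuity. ∎

We now introduce the condition that replaces $\star\star$.

**Condition $\diamond$:** for every $h\in\mathcal N$, $\varphi\in\mathbb T^p$ and $\xi\in\mathbb R^n\setminus\{0\}$ there is $t\in\mathbb R$ such that
$$
\xi\cdot\tilde A(h,\varphi+t\omega(h))\,\xi>0 .
$$

Note that $\xi\cdot\tilde A(x)\xi=0$ exactly when $\sum_{i\le n}\xi_ib_i(x,w)=0$ for all $w$. So Condition $\diamond$ says that no linear combination of the actions is left unforced along an entire resonant trajectory. Nothing is required on non-resonant tori.

For a closed set $N\subset\mathbb R^n$, let $W^{1,2}_N$ be the space of functions in $W^{1,2}(\mathbb R^n)$ that vanish almost everywhere outside $N$. Take a dense sequence $v_j$ in this space and put
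$$
\operatorname{core}N=\bigcup_j\{v_j\ne0\}.
$$
Every $v\in W^{1,2}_N$ vanishes a.e. outside this set. Hence, up to a null set, the core does not depend on the sequence, and it lies between the interior of $N$ and $N$ itself. Closed sets with null core are known as sets of uniqueness for $W^{1,2}$; see [1, Section 11.3] and [12].

**Theorem 1.1.** *Under Condition $\diamond$ the following statements are equivalent.*

(a) *For every initial point $(h,\varphi,w)$, the process $H^\varepsilon$ converges in distribution to the averaged diffusion starting from $h$.*

(b) *For every $k\neq0$, we have $\tilde A^{(k)}=0$ and $\tilde B^{(k)}=0$ almost everywhere on $\operatorname{core}N_k$.*

Condition $\star\star$ implies $\diamond$, and Condition $\star$ makes all the $N_k$ null sets. So this theorem contains Theorem 1.1 of [11].

To describe the limit in general, put $\kappa=\operatorname{div}\chi$. We regard $L^2(M)$ as a subspace of $L^2(\widehat M)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. For $v\in L^2(M)$ define a vector-valued distribution $Dv$ on $\widehat M$ by
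$$
(Dv)_l=\sigma_l\cdot\nabla v=\operatorname{div}(v\sigma_l)-v\,\partial\kappa/\partial w_l .
$$
Let
$$
\mathcal V=\{v\in L^2(M):\ Tv=0,\ Dv\in L^2(\widehat M)\},\qquad
\mathcal E(u,v)=\frac12\int_{\widehat M}Du\cdot(Dv+v\nabla_w\kappa).
$$
With the norm $(\|v\|^2+\|Dv\|^2)^{1/2}$, $\mathcal V$ is a Hilbert space. Fix $\lambda_0$ so large that the bounded form $\lambda(u,v)+\mathcal E(u,v)$ is coercive on $\mathcal V$ for $\lambda>\lambda_0$. By the Lax–Milgram theorem, for each $g\in L^2(M)$ there is a unique $u=R_\lambda g\in\mathcal V$ such that
$$
\lambda(u,v)+\mathcal E(u,v)=(g,v),\qquad v\in\mathcal V.\tag{1.4}
$$
On the closure $\mathcal H$ of $\mathcal V$ in $L^2(M)$, the operators $R_\lambda$ are the resolvent of the strongly continuous semigroup $S_t$ associated with $\mathcal E$. Functions in $C_c^\infty(\mathbb R^n)$ belong to $\mathcal V$ and multiply $\mathcal V$ into itself. Hence functions in $C_c(\mathbb R^n)$ belong to $\mathcal H$ and multiply $\mathcal H$ into itself.

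**Theorem 1.2.** *Let no condition be imposed on the resonances or on $\tilde A$. Suppose that $X^\varepsilon(0)$ has a fixed density $\rho$ and is independent of $w(\cdot)$. Then $H^\varepsilon$ converges in distribution to a process $H$ such that, for $0<t_1<\dots<t_r$ and $g_i\in C_c(\mathbb R^n)$,*
$$
\mathrm E\prod_{i=1}^rg_i(H(t_i))=\int_M\rho\;S_{t_1}\bigl(g_1S_{t_2-t_1}(g_2\cdots S_{t_r-t_{r-1}}g_r)\bigr)\,dx.\tag{1.5}
$$
*The process $H$ is the averaged diffusion for every $\rho$ if and only if*
$$
(g_f,v)=0\qquad\text{for all } f\in C_c^\infty(\mathbb R^n),\ v\in\mathcal V.\tag{1.6}
$$

These theorems determine exactly which unperturbed systems admit averaging.

**Corollary 1.3.** *Fix $\omega\in C_b^2$. Convergence of $H^\varepsilon$ to the averaged diffusion holds*

(i) *from every initial point, for all perturbations $\alpha$ satisfying $\diamond$, if and only if every $N_k$ has null core; the same is true with $\star\star$ in place of $\diamond$;*

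(ii) *from every initial density, for all perturbations, if and only if $\mathcal N$ has measure zero;*

(iii) *from every initial point, for all perturbations, if and only if $\mathcal N$ is empty.*

## 2. Regularity of occupation measures. Sufficiency in Theorem 1.1.

In this section we assume Condition $\diamond$. Fix a non-negative $\psi\in C_c^\infty(0,\infty)$, take arbitrary initial points $z_\varepsilon$, and define measures on $M$ by
$$
\nu_\varepsilon(f)=\mathrm E_{z_\varepsilon}\int_0^\infty\psi(t)f(X^\varepsilon(t))\,dt .
$$
The norm in $L^2(\nu)$ is denoted by $\|\cdot\|_\nu$.

**Lemma 2.1.** *For $f\in C_c^3(M)$,*
$$
|\nu_\varepsilon(\varepsilon^{-1}Tf+\tilde Lf)|\le C\|f\|_{\nu_\varepsilon}+C\varepsilon\sum_{j=1}^3\|\nabla^jf\|_{\nu_\varepsilon}.\tag{2.1}
$$

**Proof.** By Lemma 1.1 and an integration by parts in $t$,
$$
\nu_\varepsilon(\varepsilon^{-1}Tf+\tilde Lf)=-\mathrm E_{z_\varepsilon}\int_0^\infty\bigl[\psi'(t)(f+\varepsilon Q_\varepsilon f)+\varepsilon\psi(t)Q'f\bigr](Z^\varepsilon(t))\,dt .
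$$
Now use $|\psi'|\le C\sqrt\psi$ and the Cauchy–Schwarz inequality. ∎

Fix a point $h_*\in\mathcal N$. Near its torus, $\tilde A$ becomes positive definite after adding a derivative along the unperturbed flow.

**Lemma 2.2.** *There exist an open ball $O\ni h_*$, a smooth positive definite matrix function $\Sigma(\varphi)$, and a symmetric matrix function $A\in C_b^2(M)$ with $A\ge a_0I$, $a_0>0$, such that*
$$
A=\tilde A+T\Sigma\quad\text{on } O\times\mathbb T^p.
$$

**Proof.** Put $\omega_*=\omega(h_*)$ and
$$
A_r(\varphi)=\frac1{2r}\int_{-r}^r\tilde A(h_*,\varphi+t\omega_*)\,dt .
$$
The open sets $\{(\varphi,\xi):\xi\cdot A_r(\varphi)\xi>0\}$ increase with $r$. By Condition $\diamond$ they cover the compact set $\mathbb T^p\times\{|\xi|=1\}$. So $A_r$ is positive definite for some $r$. We have $A_r=\tilde A(h_*,\cdot)+\omega_*\cdot\nabla_\varphi\Theta$, where
$$
\Theta(\varphi)=\frac1{2r}\int_{-r}^r\int_0^t\tilde A(h_*,\varphi+s\omega_*)\,ds\,dt .
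$$
Let $\Sigma$ be a close smooth symmetric approximation of $\Theta$ in $C^1$, plus a large multiple of $I$. Then $\tilde A+T\Sigma$ is positive definite in a neighborhood of $\{h_*\}\times\mathbb T^p$. We obtain $A$ by interpolating between this matrix and $I$ with a cutoff function of $h$. ∎

Take $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ near $h_*$. Put $\nu'=\zeta^6\nu_\varepsilon$. The derivatives of $\zeta^6$ up to order 3 are bounded by $C\zeta^3$, and $T\zeta=0$. Also,
$$
|\tilde LF-\tfrac12\tilde A:\nabla_h^2F|\le C(|\nabla F|+|\nabla_\varphi\nabla F|).
$$
Applying (2.1) to $\zeta^6F$, we therefore get, for every smooth $F$,
$$
\begin{aligned}
|\nu'(\varepsilon^{-1}TF+\tfrac12\tilde A:\nabla_h^2F)|\le C\bigl(&\|F\|_{\nu'}+\|\nabla F\|_{\nu'}+\|\nabla_\varphi\nabla F\|_{\nu'}\\
&+\varepsilon\|\nabla^2F\|_{\nu'}+\varepsilon\|\nabla^3F\|_{\nu'}\bigr).
\end{aligned}\tag{2.2}
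$$

Next we smooth $\nu'$ in $h$ on the scale $\sqrt\varepsilon$, with a covariance depending on $\varphi$. This removes the higher $h$-derivatives from the right-hand side of (2.2), and it turns $\tilde A$ into $A$. Let $\gamma(\eta,\varphi)$ be the centered Gaussian density on $\mathbb R^n$ with covariance $\Sigma(\varphi)$. For $x=(h,\varphi)$ write $y=(h+\sqrt\varepsilon\,\eta,\varphi)$, and define
$$
Gf(x)=\int\gamma(\eta,\varphi)f(y)\,d\eta,\qquad \mu(f)=\nu'(Gf).
$$

**Lemma 2.3.** *Let $f$ be smooth, and let $f$ and all its derivatives grow at most polynomially. Then*
$$
\bigl|\mu\bigl(\varepsilon^{-1}Tf+\tfrac12\operatorname{div}_h(A\nabla_hf)\bigr)\bigr|\le C[f],\tag{2.3}
$$
*where $[f]=\|f\|_\mu+\|\nabla f\|_\mu+\|\nabla_\varphi\nabla f\|_\mu+\|\nabla_\varphi^3f\|_\mu$.*

**Proof.** If $|K(\eta,x)|\le C(1+|\eta|)^C\gamma(\eta,\varphi)$, the Cauchy–Schwarz inequality gives
$$
\Bigl\|\int K(\eta,x)F(y)\,d\eta\Bigr\|_{\nu'}\le C\|F\|_\mu .\tag{2.4}
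$$
Every derivative of $\gamma$ in $(\eta,\varphi)$ is such a kernel.

Apply (2.2) to $F=Gf$. A $\varphi$-derivative of $Gf$ falls on $\gamma$ or on $f$. An $h$-derivative falls on $f$, but it can be transferred to the kernel by integrating by parts in $\eta$, at the price of a factor $\varepsilon^{-1/2}$. In the last two terms of (2.2) we transfer two $h$-derivatives, or all of them if there are fewer than two. What remains on $f$ is either a single $h$-derivative or at most three $\varphi$-derivatives. So by (2.4) the right-hand side of (2.2) is at most $C[f]$.

For the left-hand side we use the Gaussian identity $\partial_{\varphi_j}\gamma=\frac12\partial_{\varphi_j}\Sigma:\nabla_\eta^2\gamma$. After two integrations by parts, it gives, on the support of $\nu'$,
$$
\varepsilon^{-1}TGf+\tfrac12\tilde A:\nabla_h^2Gf
=\int\gamma\,\bigl[\varepsilon^{-1}\omega(h)\cdot\nabla_\varphi f(y)+\tfrac12A(x):\nabla_h^2f(y)\bigr]\,d\eta .\tag{2.5}
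$$
It remains to move the coefficients from $x$ to $y$. First,
$$
\varepsilon^{-1}\bigl(\omega(h+\sqrt\varepsilon\,\eta)-\omega(h)\bigr)=\varepsilon^{-1/2}\omega'(h)\eta+O(|\eta|^2).
$$
By (2.4), the remainder contributes at most $C\|\nabla_\varphi f\|_\mu$. In the linear term we write $\eta\gamma=-\Sigma\nabla_\eta\gamma$ and integrate by parts. This cancels $\varepsilon^{-1/2}$, and the contribution is at most $C\|\nabla_h\nabla_\varphi f\|_\mu$.

Second, in $\int\gamma\,(A(y)-A(x)):\nabla_h^2f(y)\,d\eta$ we transfer one $h$-derivative. Since
$$
\varepsilon^{-1/2}\bigl|\nabla_\eta[\gamma\,(A(y)-A(x))]\bigr|\le C(1+|\eta|^2)\gamma,
$$
this contributes at most $C\|\nabla_hf\|_\mu$.

Hence the $\nu'$-integral of (2.5) differs from $\mu(\varepsilon^{-1}Tf+\frac12A:\nabla_h^2f)$ by at most $C[f]$. Passing to the divergence form adds only a first-order term with bounded coefficients. ∎

We also smooth in the angles, by the heat semigroup $\Pi_\tau=e^{\tau\Delta_\varphi}$. It commutes with $T$. If $\vartheta_\tau$ is its kernel, the measure $f\mapsto\mu(\Pi_\tau f)$ has the density
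$$
q_\tau(h,\varphi)=\int\varepsilon^{-n/2}\gamma\Bigl(\frac{h-h'}{\sqrt\varepsilon},\varphi'\Bigr)\vartheta_\tau(\varphi-\varphi')\,\nu'(dh',d\varphi').\tag{2.6}
$$

**Lemma 2.4.** *Uniformly in $\varepsilon$ and $z_\varepsilon$, and with the convention $0/0=0$,*
$$
\int_M\frac{|\nabla_hq_1|^2}{q_1}\,dx\le C.
$$

**Proof.** We may assume $\nu'\ne0$. Write $\|\cdot\|_s$ for the norm in $L^2(q_s\,dx)$, with $\|\cdot\|_0=\|\cdot\|_\mu$, and put
$$
J(s)=\|\nabla_h\log q_s\|_s .
$$
Fix $0<\tau\le1$ and let $\ell=\log q_\tau$. Constants $C$ below do not depend on $\tau$.

Since $\nu'$ has compact support, (2.6) shows that $q_s$ is smooth and positive, and that it has Gaussian decay in $h$ together with its derivatives. It also shows that $\ell$ and its derivatives grow at most polynomially. This justifies the integrations by parts below.

*Step 1: elementary bounds.* By the Cauchy–Schwarz inequality, the Fisher information of a mixture is at most the mixture of the Fisher informations. Applied to (2.6), this gives
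$$
\|\nabla_\varphi\ell\|_\tau\le C\tau^{-1/2},\qquad J(\tau)\le C\varepsilon^{-1/2}.\tag{2.7}
$$
Applied to $q_\tau=\Pi_{\tau-s}q_s$, it shows that $J$ is non-increasing.

Write $\Pi_t$ as a Gaussian convolution on $\mathbb R^p$. The Cauchy–Schwarz inequality gives $|\nabla_\varphi^j\Pi_tF|^2\le Ct^{-j}\,\Pi_t|F|^2$, and therefore
$$
\|\nabla_\varphi^j\Pi_{\tau-s}F\|_s\le C(\tau-s)^{-j/2}\|F\|_\tau,\qquad 0\le s<\tau,\quad j=0,1,2.\tag{2.8}
$$

We also have
$$
\|\ell\|_\tau\le C(1+\|\nabla\ell\|_\tau).\tag{2.9}
$$
To see this, let $\beta=(n+p)/(n+p-1)\in(1,2]$. Considering separately the sets $\{q_\tau\ge1\}$, $\{e^{-|h|}\le q_\tau<1\}$ and $\{q_\tau<e^{-|h|}\}$, we find
$$
q_\tau\ell^2\le Cq_\tau^\beta+|h|^2q_\tau+Ce^{-|h|/2}.
$$
The last two terms have bounded integrals. The Sobolev inequality on $M$ gives
$$
\|q_\tau\|_{L^\beta}\le C\|q_\tau\|_{W^{1,1}}\le C(1+\|\nabla\ell\|_\tau),
$$
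and (2.9) follows because $\beta\le2$.

*Step 2: the test function.* Take $f=\Pi_\tau\ell$ in Lemma 2.3. The large term vanishes:
$$
\mu(Tf)=\int q_\tau\,T\ell\,dx=\int Tq_\tau\,dx=0 .
$$
We estimate $[f]$ by (2.7)–(2.9), writing $\nabla_\varphi^3f=\nabla_\varphi^2\Pi_\tau\nabla_\varphi\ell$ in its last term. The result is
$$
|\mu(\operatorname{div}_h(A\nabla_hf))|\le C\tau^{-1/2}J(\tau)+C\tau^{-3/2}.\tag{2.10}
$$

*Step 3: commuting $A$ with $\Pi_\tau$.* For $0<s\le\tau$ put $F_s=\Pi_{\tau-s}\nabla_h\ell$ and
$$
\Xi(s)=\int\nabla_hq_s\cdot AF_s\,dx=-\int q_s\operatorname{div}_h(AF_s)\,dx .
$$
The first expression gives $\Xi(\tau)\ge a_0J(\tau)^2$. The second gives $\Xi(0+)=-\mu(\operatorname{div}_h(A\nabla_hf))$. Moreover,
$$
\Xi'(s)=\int\nabla_hq_s\cdot\bigl[\Delta_\varphi(AF_s)-A\Delta_\varphi F_s\bigr]\,dx .
$$
The bracket is bounded by $C(|F_s|+|\nabla_\varphi F_s|)$. Hence, by (2.8),
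$$
|\Xi'(s)|\le CJ(s)\,(\tau-s)^{-1/2}J(\tau).
$$
Together with (2.10) this yields
$$
a_0J(\tau)^2\le C\tau^{-3/2}+CJ(\tau)\Bigl(\tau^{-1/2}+\int_0^\tau\frac{J(s)\,ds}{\sqrt{\tau-s}}\Bigr),
$$
and consequently
$$
J(\tau)\le C_1\tau^{-3/4}+C_1\int_0^\tau\frac{J(s)\,ds}{\sqrt{\tau-s}}\tag{2.11}
$$
with a constant $C_1$ independent of $\varepsilon$, $z_\varepsilon$ and $\tau$.

*Step 4: conclusion.* Choose $\tau_0\in(0,1]$ with $2C_1\sqrt{\tau_0}\le\frac12$. Integrating (2.11), we get
$$
\int_0^{\tau_0}J\,d\tau\le4C_1\tau_0^{1/4}+\frac12\int_0^{\tau_0}J\,d\tau .
$$
The integral is finite by (2.7), so it is at most $8C_1\tau_0^{1/4}$. Since $J$ is non-increasing, $J(1)\le8C_1\tau_0^{-3/4}$. ∎

**Lemma 2.5.** *Let $\nu$ be a vague limit of $\nu_\varepsilon$ along a sequence $\varepsilon\to0$. For $k\ne0$ define a complex measure $\hat\nu_k$ on $\mathbb R^n$ by $\hat\nu_k(\theta)=\nu(\theta(h)e_k)$. Then $\hat\nu_k$ is absolutely continuous, and its density vanishes a.e. outside $\operatorname{core}N_k$.*

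**Proof.** Multiply (2.1) by $\varepsilon$ and take $f=\theta(h)e_k$ with $\theta\in C_c^\infty(\mathbb R^n)$. In the limit we get $(k\cdot\omega)\,\hat\nu_k=0$. So $\hat\nu_k$ is concentrated on $N_k$, and it suffices to prove the assertion near each $h_*\in N_k$.

Carry out the above construction at $h_*$, and put
$$
r_\varepsilon=\int q_1\,d\varphi,\qquad s_\varepsilon=\int q_1e_k\,d\varphi,\qquad j_\varepsilon=\int\frac{|\nabla_hq_1|^2}{q_1}\,d\varphi .
$$
These functions of $h$ satisfy
$$
|s_\varepsilon|\le r_\varepsilon,\qquad |\nabla r_\varepsilon|^2\le r_\varepsilon j_\varepsilon,\qquad |\nabla s_\varepsilon|^2\le r_\varepsilon j_\varepsilon,\qquad \int(r_\varepsilon+j_\varepsilon)\,dh\le C,
$$
the last by Lemma 2.4. Therefore $r_\varepsilon$ and $s_\varepsilon$ are bounded in $W^{1,1}$. The functions $v_\varepsilon=s_\varepsilon/\sqrt{1+r_\varepsilon}$ are bounded in $W^{1,2}$, because $|v_\varepsilon|^2\le r_\varepsilon$ and $|\nabla v_\varepsilon|\le\frac32\sqrt{j_\varepsilon}$.

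Along a subsequence, $r_\varepsilon\to r$ and $s_\varepsilon\to s$ in $L^1_{\rm loc}$ and almost everywhere. It follows that $v=s/\sqrt{1+r}$ belongs to $W^{1,2}$. For $\theta\in C_c(\mathbb R^n)$ we have
$$
\int\theta s_\varepsilon\,dh=e^{-4\pi^2|k|^2}\nu_\varepsilon\bigl(\zeta^6G(\theta e_k)\bigr)\to e^{-4\pi^2|k|^2}\hat\nu_k(\zeta^6\theta).
$$
Thus $\zeta^6\hat\nu_k$ has the density $e^{4\pi^2|k|^2}s$. In particular $v=0$ a.e. outside $N_k$, so the real and imaginary parts of $v$ belong to $W^{1,2}_{N_k}$. Hence $v$, and with it $s$, vanishes a.e. outside $\operatorname{core}N_k$. ∎

**Proof of the implication (b) ⇒ (a) in Theorem 1.1.** Let $f\in C_c^\infty(\mathbb R^n)$. Then $g_f^{(0)}=0$, and for $k\ne0$
$$
g_f^{(k)}=\tfrac12\tilde A^{(k)}:\nabla_h^2f+\tilde B^{(k)}\cdot\nabla_hf.\tag{2.12}
$$
By (b) and Lemma 2.5, $\nu(g_f^{(k)}e_k)=0$ for every $k$ and every vague limit $\nu$. The Fejér means of $g_f$ in $\varphi$ converge uniformly, so $\nu(g_f)=0$.

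The measures $\nu_\varepsilon$ have bounded mass, $g_f$ has compact support, and the points $z_\varepsilon$ were arbitrary. Therefore
$$
\sup_z\Bigl|\mathrm E_z\int_0^\infty\psi(t)g_f(X^\varepsilon(t))\,dt\Bigr|\to0 .
$$
This gives (1.3) for all non-negative $\psi\in C_c^\infty(0,\infty)$, and Lemma 1.2 gives (a). ∎

## 3. Arbitrary resonances. Proof of Theorem 1.2 and of necessity in Theorem 1.1.

Condition $\diamond$ is not used in this section. We need the Friedrichs commutator lemma [8, Lemma II.1] in the following form. Let $\beta(x,w)$ be a vector field on $M$ depending on $w$, bounded together with $\nabla\beta$. Let $v\in L^2(\widehat M)$, and let the subscript $\delta$ denote mollification in $x$. Then
$$
(\operatorname{div}(\beta v))_\delta-\operatorname{div}(\beta v_\delta)\to0\quad\text{in }L^2(\widehat M)\qquad(\delta\to0).\tag{3.1}
$$

Put $\pi_\varepsilon=1-\varepsilon\kappa$ and $c=\operatorname{div}(\kappa b)$. Take $\varepsilon$ so small that $\frac12\le\pi_\varepsilon\le2$, and increase $\lambda_0$ so that $\lambda_0>\sup|c|$. Since $\frac12\Delta_w\kappa=-\operatorname{div}\alpha=-\operatorname{div}b$, the formal adjoint satisfies $\mathcal L_\varepsilon^*\pi_\varepsilon=c$. Integrating the identity $\mathcal L_\varepsilon(U^2)=2U\mathcal L_\varepsilon U+\varepsilon^{-2}|\nabla_wU|^2$ against $\pi_\varepsilon$, we get for $U\in C_c^\infty(\widehat M)$
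$$
\int\pi_\varepsilon U(\lambda-\mathcal L_\varepsilon)U=\int\Bigl(\lambda\pi_\varepsilon-\frac c2\Bigr)U^2+\frac1{2\varepsilon^2}\int\pi_\varepsilon|\nabla_wU|^2 .\tag{3.2}
$$

**Lemma 3.1.** *The transition operators $P_t^\varepsilon$ of $Z^\varepsilon$ form a strongly continuous semigroup on $L^2(\widehat M)$. Its generator is the closure of $\mathcal L_\varepsilon$ on $C_c^\infty(\widehat M)$, and $\|P_t^\varepsilon\|\le2e^{\lambda_0t}$.*

**Proof.** For a given path $w(\cdot)$, the map $X^\varepsilon(0)\mapsto X^\varepsilon(t)$ is a diffeomorphism with Jacobian at least $e^{-Ct/\varepsilon}$. Since Lebesgue measure is invariant for $w(t)$, this gives $\|P_t^\varepsilon\|\le e^{Ct/\varepsilon}$. Strong continuity is clear on $C_c(\widehat M)$, and so holds on $L^2$. By the Itô formula, the generator extends $\mathcal L_\varepsilon$ on $C_c^\infty$.

To show that the generator is the closure, it suffices to check that $(\lambda-\mathcal L_\varepsilon)C_c^\infty$ is dense for one sufficiently large $\lambda$, which may depend on $\varepsilon$. A function $v$ orthogonal to this set satisfies
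$$
\lambda v-\tfrac12\varepsilon^{-2}\Delta_wv+\varepsilon^{-1}\operatorname{div}(bv)=0 .
$$
Mollifying in $x$ shows that $\Delta_wv_\delta\in L^2$. Multiply the mollified equation by $v_\delta$ and use (3.1). We obtain $(\lambda-C/\varepsilon)\|v_\delta\|^2\le o(1)$, so $v=0$.

By (3.2), $\mathcal L_\varepsilon-\lambda_0$ is dissipative in $L^2(\pi_\varepsilon)$, and so is its closure. This gives the bound. ∎

Let $R_\lambda^\varepsilon=\int_0^\infty e^{-\lambda t}P_t^\varepsilon\,dt$.

**Lemma 3.2.** *For $\lambda>\lambda_0$ and $g\in L^2(M)$, we have $R_\lambda^\varepsilon g\to R_\lambda g$ in $L^2(\widehat M)$. For $g\in\mathcal H$, we have $P_t^\varepsilon g\to S_tg$ in $L^2(\widehat M)$, uniformly on finite time intervals.*

**Proof.** By Lemma 3.1 we can choose $U_\varepsilon\in C_c^\infty(\widehat M)$ such that
$$
g_\varepsilon:=(\lambda-\mathcal L_\varepsilon)U_\varepsilon\to g\quad\text{in }L^2.\tag{3.3}
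$$
Then $U_\varepsilon-R^\varepsilon_\lambda g\to0$. Write $U_\varepsilon=\int U_\varepsilon\,dw+\varepsilon Y_\varepsilon$. By (3.2) and the Poincaré inequality on $\mathbb T^m$, the functions $U_\varepsilon$, $Y_\varepsilon$, $\nabla_wY_\varepsilon$ are bounded in $L^2$. Along a subsequence they converge weakly to $u=u(x)$, $Y$, $\nabla_wY$.

Multiplying (3.3) by $\varepsilon$ and passing to the limit gives $\frac12\Delta_wY+b\cdot\nabla u=0$ in the sense of distributions. Averaging over $w$ gives $Tu=0$. Hence $\Delta_w(Y-\chi\cdot\nabla u)=0$, so this distribution does not depend on $w$. Thus $Du=\nabla_wY$, and $u\in\mathcal V$.

Now multiply (3.3) by $v\in\mathcal V$ and integrate. The terms containing $\Delta_w$ and $T$ vanish. In the remaining term we use $\alpha=-\frac12\sum_l\partial\sigma_l/\partial w_l$ and integrate by parts in $w$ and then in $x$. This gives
$$
\lambda(U_\varepsilon,v)+\frac12\int\nabla_wY_\varepsilon\cdot(Dv+v\nabla_w\kappa)=(g_\varepsilon,v).
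$$
The limit of this identity is (1.4). So $u=R_\lambda g$, and the whole family converges weakly.

To prove strong convergence, note that
$$
\int_{\mathbb T^m}\kappa b\,dw=\frac12\sum_l\int_{\mathbb T^m}\frac{\partial\kappa}{\partial w_l}\,\sigma_l\,dw .
$$
It follows that $\int c\,u_\delta^2=-\int u_\delta\,Du_\delta\cdot\nabla_w\kappa$. By (3.1), $Du_\delta\to Du$ in $L^2$. Hence $\mathcal E(u,u)=\frac12\|Du\|^2-\frac12\int cu^2$. By (3.2) and (1.4),
$$
\int\Bigl(\lambda-\frac c2\Bigr)U_\varepsilon^2+\frac12\|\nabla_wY_\varepsilon\|^2\ \to\ (g,u)=\int\Bigl(\lambda-\frac c2\Bigr)u^2+\frac12\|Du\|^2 .
$$
Weak convergence together with convergence of these Hilbert norms implies that $U_\varepsilon\to u$ strongly.

The second assertion follows by the Trotter–Kato argument [15, Section 3.4]. Omitting the subscript $\lambda$, differentiate $P^\varepsilon_{t-s}R^\varepsilon S_sRg$ in $s$. For $g\in\mathcal H$ this gives
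$$
R^\varepsilon S_tRg-P_t^\varepsilon R^\varepsilon Rg=\int_0^tP^\varepsilon_{t-s}(R-R^\varepsilon)S_sg\,ds .
$$
The right-hand side tends to zero, so $P_t^\varepsilon R^2g\to S_tR^2g$, uniformly on finite intervals. The set $R^2\mathcal H$ is dense in $\mathcal H$, and the bound of Lemma 3.1 completes the proof. ∎

**Proof of Theorem 1.2.** Suppose first that $\rho$ is bounded. Given the path $w(\cdot)$, the Jacobian bound shows that $X^\varepsilon(\varepsilon^2)$ has a density at most $C\sup\rho$. Also, $w(1)$ has a bounded density. So the density of $Z^\varepsilon(\varepsilon^2)$ is bounded uniformly in $\varepsilon$, in $L^\infty$ and hence in $L^2$. By Lemma 3.1, the density of $Z^\varepsilon(s)$ is also bounded in $L^2$ as $\varepsilon\to0$, for each fixed $s>0$.

By the Markov property, $\mathrm E\prod g_i(H^\varepsilon(t_i))=\mathrm E\,F_\varepsilon(Z^\varepsilon(\varepsilon^2))$, where
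$$
F_\varepsilon=P^\varepsilon_{t_1-\varepsilon^2}\bigl(g_1P^\varepsilon_{t_2-t_1}(g_2\cdots P^\varepsilon_{t_r-t_{r-1}}g_r)\bigr).
$$
By Lemma 3.2, $F_\varepsilon$ converges in $L^2$ to the function $F$ multiplying $\rho$ in (1.5). In particular, $F$ is bounded. The density bound allows us to replace $F_\varepsilon$ by $F$, and to approximate $F$ in $L^2$ by functions from $C_c(M)$. Since $X^\varepsilon(\varepsilon^2)$ is within $C\varepsilon$ of $X^\varepsilon(0)$, the expectation tends to $\int\rho F$.

This extends to arbitrary $\rho$ by approximation in $L^1$. Together with tightness, it proves convergence in distribution and formula (1.5).

Suppose that (1.6) holds. Then $R_\lambda g_f=0$, so $R_\lambda^\varepsilon g_f\to0$ in $L^2$. For bounded $\rho$, the density bound gives (1.3) with $\psi(t)=e^{-\lambda t}$, $\lambda>\lambda_0$. These functions span a dense subspace of $L^1(0,\infty)$, by the uniqueness theorem for Laplace transforms. By Lemma 1.2, $H$ is the averaged diffusion. General $\rho$ is again handled by approximation.

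Conversely, suppose that $H$ is the averaged diffusion for every $\rho$. Let $f\in C_c^\infty(\mathbb R^n)$ and $g=(\lambda-L)f$. For bounded $\rho$, formula (1.5) gives
$$
\int\rho\,R_\lambda g\,dx=\mathrm E\int_0^\infty e^{-\lambda t}g(H(t))\,dt=\int\rho f\,dx .
$$
Hence $R_\lambda g=f$, and (1.4) reads $\mathcal E(f,v)=-(Lf,v)$ for $v\in\mathcal V$. On the other hand, $\mathcal E(f,v)=-(\tilde Lf,v)$ by (1.1). This proves (1.6). ∎

**Proof of the implication (a) ⇒ (b) in Theorem 1.1.** By dominated convergence, (a) implies convergence to the averaged diffusion from every initial density. So (1.6) holds.

Let $v\in W^{1,2}_{N_k}$ and $\theta\in C_c^\infty(\mathbb R^n)$. The function $\theta ve_{-k}$ lies in $W^{1,2}(M)$ and is annihilated by $T$, so its real and imaginary parts belong to $\mathcal V$. Therefore $\int g_f^{(k)}\theta v\,dh=0$. In (2.12), take $f$ equal to $h_i$, and then to $h_ih_j$, near the support of $\theta$. Since $\theta$ is arbitrary, we obtain $\tilde B^{(k)}v=0$ and then $\tilde A^{(k)}v=0$ almost everywhere. Letting $v$ run through the sequence that defines the core, we get (b). ∎

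## 4. Examples and related questions.

**4.1. Proof of Corollary 1.3.** Sufficiency in (i) and (iii) is contained in Theorem 1.1, since Condition $\diamond$ is vacuous when $\mathcal N$ is empty. For (ii), note that $Tv=0$ implies $(k\cdot\omega)v^{(k)}=0$. If $\mathcal N$ is null, every $v\in\mathcal V$ therefore depends on $h$ only, and (1.6) holds.

For necessity, fix $k\ne0$ and a smooth function $a$ on $\mathbb T$. Let the angular components of $\alpha$ vanish, and let
$$
\alpha_j=\sqrt2\,\pi j\,a(k\cdot\varphi)\cos(2\pi jw_1),\qquad j=1,\dots,n .
$$
Then $\tilde A=a(k\cdot\varphi)^2I$ and $\tilde B=0$.

If $\operatorname{core}N_k$ has positive measure, take $a(t)=\sqrt{2+\cos2\pi t}$. Condition $\star\star$ holds, but $\tilde A^{(k)}=\frac12I$, so (b) fails. This proves (i).

Now let $a$ vanish on $[0,\frac12]$, but not identically. The averaged diffusion is a non-degenerate Brownian motion. However, $H^\varepsilon$ is constant in time whenever the initial point satisfies $h\in N_k$ and $k\cdot\varphi\in[0,\frac12]$ modulo 1. Such points exist if $N_k$ is non-empty, and they form a set of positive measure if $N_k$ has positive measure. This proves (iii) and (ii). ∎

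The last example also shows that, in Theorem 1.1, Condition $\diamond$ cannot be replaced by uniform ellipticity of $L$.

**4.2.** In two important cases the core is simply the interior. A function $v\in W^{1,2}_{N_k}$ has a representative that is continuous on almost every line parallel to a coordinate axis. So, for almost every $h$ with $v(h)\ne0$, the set $N_k$ contains a segment centered at $h$ in each coordinate direction.

If $n=1$, such a point is interior to $N_k$. The same is true for uncoupled oscillators, where $n=p$ and $\omega_i=\omega_i(h_i)$, because every $\omega_i$ with $k_i\ne0$ must then be constant near $h_i$. By Baire's theorem, in both cases *the criterion of Corollary 1.3(i) says exactly that the non-resonant tori are dense.*

For example, let $n=1$, and let $N$ be a closed nowhere dense set whose complement has arbitrarily small measure. Take $\omega(h)=\theta(h)\omega_0$, where $\theta\in C_b^\infty$ vanishes exactly on $N$ and $\omega_0$ has rationally independent components. Then $\mathcal N=N$. Nevertheless, under Condition $\diamond$, averaging holds from every initial point.

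For general systems with $n\ge2$, density of the non-resonant tori is not enough. This is shown by the familiar "Swiss cheese" sets (compare [12]). Points have zero capacity, so there are open balls $O_j$ with dense centers and functions $u_j\ge0$ such that $u_j=1$ on $O_j$ and $\sum_j\|u_j\|_{W^{1,2}}<1$. Choose $u_0\in C_c^\infty$ with $0\le u_0\le1$ and $\|u_0\|_{L^2}>1$. Then $(u_0-\sum_{j\ge1}u_j)^+$ is a nonzero element of $W^{1,2}_N$ for the nowhere dense set $N=\mathbb R^n\setminus\bigcup O_j$. With $\omega=\theta\omega_0$ as above, averaging fails for a perturbation satisfying $\star\star$.

**4.3.** Consider oscillators driven by random forces,
$$
\ddot q_i+V_i'(q_i)=F_i(q,w(t/\varepsilon)),\qquad i=1,\dots,n,
$$
with smooth $V_i$, $F_i$ and $\int F_i\,dw=0$. After the change of time $t\mapsto t/\varepsilon$, this system has the form (0.1) in any region where the energies $h_i$ and the corresponding angles serve as coordinates. Here $b_i=\dot q_iF_i$ for $i\le n$.

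Condition $\star\star$ fails on every torus, because $\dot q_i$ vanishes at the turning points. Condition $\diamond$ holds as soon as $F_1(q,\cdot),\dots,F_n(q,\cdot)$ are linearly independent for each $q$, because no $\dot q_i$ vanishes along a whole trajectory.

Our proof applies even though these coordinates are only local. Multiply $b$ by a cutoff function of $h$, supported in the region and equal to 1 on an open set $O'$. Lemma 2.5 uses Condition $\diamond$ only at the point $h_*$ under consideration. So, if $\diamond$ and (b) hold over $O'$, the argument of Section 2 applies to every $f\in C_c^\infty(O')$. Every limit point of $H^\varepsilon$ then solves the martingale problem for $L$ until it leaves any given compact subset of $O'$. By 4.2, condition (b) holds if the non-resonant tori are dense.

**4.4.** The implication (b) ⇒ (a) also holds for white-noise perturbations
$$
dX^\varepsilon=\varepsilon^{-1}(0,\omega(H^\varepsilon))\,dt+B(X^\varepsilon)\,dt+\sigma(X^\varepsilon)\,dW,
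$$
where $\omega,\sigma\in C_b^2$ and $B$ is bounded and Lipschitz. Take $\tilde L=\frac12\sigma\sigma^*:\nabla^2+B\cdot\nabla$, and let $\tilde A$ and $\tilde B$ be its coefficients in the actions. Lemma 1.1 holds with $Q_\varepsilon=Q'=0$, and tightness is immediate. The rest of Lemma 1.2 and all of Section 2 are unchanged. For coefficients of this smoothness, this weakens both the measure-zero condition and the ellipticity condition in the averaging theorem of [13] on $\mathbb R^n\times\mathbb T^p$. That theorem, on the other hand, allows locally Lipschitz coefficients.

**4.5.** When (b) fails, Theorem 1.2 identifies the limit for initial distributions with a density. We do not know whether, in that case and under Condition $\diamond$, the process $H^\varepsilon$ has a limit from every individual initial point.
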